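\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{arnold}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\RR}{\mathbb R}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\kG}{\mathcal G}
\newcommand{\kK}{\mathcal K}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathbf e}

\begin{document}

\title{Stability in the Gap for the Axisymmetric\\
Underwater Vehicle: a Proof by Residues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An axisymmetric body that falls and spins in an ideal fluid can be
stable even when its conserved quantities do not confine nearby
motions. Patrick, Roberts and Wulff proved stability throughout the gap
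between energy-momentum confinement and spectral instability, using a
computer generated normal form of order eight. We give a short proof of
their theorem that uses no normal form and is carried out entirely by
hand. The twist condition is read off from two residues of the
precession angle, and a single invariant torus then controls all small
perturbations, including those that change the momentum.
\end{abstract}

\section{Introduction}

A steady motion of a mechanical system with symmetry, or relative
equilibrium, is a fixed point of the dynamics on the space of group
orbits. It is stable if that fixed point is stable in the sense of
Lyapunov. The usual way to show this is to build a Lyapunov function
from the energy and the momenta. For a noncompact group, such a function
may be conserved only at special values of the momentum, and it then
gives no control over general perturbations.

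This happens in the Kirchhoff model of an axisymmetric underwater
vehicle that translates along, and spins about, its vertical axis. The
stability of this motion was studied by Leonard and Marsden~\cite{LM}.
Patrick, Roberts and Wulff~\cite{PRW} identified a range of parameters,
the \emph{gap}, in which the energy-momentum method applies only as long
as the linear momentum is exactly vertical; see also~\cite{BC}. They
proved that the motion is nevertheless stable, under arbitrary small
perturbations, at every point of the gap~\cite[Theorem~4.6]{PRW}. Their
proof, the only one we know, rests on KAM theory, which
Patrick~\cite{Patrick} had earlier applied to vehicles with coincident
centers of mass and buoyancy. It requires a linear normalization, a
Birkhoff normal form of order eight obtained by computer algebra, and an
elimination showing that three twist coefficients have no common zero.

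Here we prove the same theorem, Theorem~\ref{th:main} below, without any
of these three steps. At vertical momentum the axis of the vehicle moves
like that of a symmetric top. Let $\Theta(\epsilon)$ be the angle
through which it precesses during one nutation, when the energy has its
equilibrium value and the angular momentum differs from its equilibrium
value by~$\epsilon$. For stability it is enough that $\Theta$ is not
constant. We write $\Theta$ as an integral over a fixed circle in the
complex plane. Then $\Theta'(0)$ and $\Theta''(0)$ are residues, given
by the first three terms of a binomial series, and the second is
negative whenever the first is zero. The one deep result that we quote
is Arnold's classical theorem on perturbations of integrable systems
with two degrees of freedom. It takes the place of Arnold's theorem on
elliptic equilibria, which is quoted in~\cite{PRW}.

The techniques have precedents. The shift of reference point that
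uncouples translation from rotation is classical~\cite[Chapter~VI]{Lamb},
as is the reduction of a symmetric top to a magnetic system on the
sphere, for which see~\cite{Lerman}. The top that we meet is the
harmonic Lagrange top of~\cite{DDN}. Twist has been studied through
elliptic integrals by Horozov~\cite{Horozov} for the spherical pendulum,
and by Dullin and Ivanov~\cite{DI} for the Hamiltonian Hopf bifurcation,
where residues give the twist at periodic orbits. Closest to our
calculation is the work of Dullin~\cite{Dullin}, who recovers the
Birkhoff normal form of the spherical pendulum by expanding an integral
over a vanishing cycle in residues. What we add is the observation that,
for the vehicle and on the energy level of the equilibrium, such an
expansion decides the twist condition for all parameters in a few lines.

The plan of the paper is this. In Section~\ref{sec:general} we derive a
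general stability criterion from Arnold's theorem. In
Section~\ref{sec:kirchhoff} we recall the Kirchhoff model, reduce it to
two degrees of freedom, and verify the criterion in the gap. We finish
by comparing our formulas with the normal form of~\cite{PRW}.

\section{Stability under symmetry-breaking perturbations}
\label{sec:general}

In this section we consider a real analytic family of Hamiltonians
$H_\lambda$, with $\lambda$ in an open subset of $\RR^d$, on a
4-dimensional real analytic symplectic manifold~$W$. One member
$H=H_{\lambda_e}$ of the family is assumed to have an analytic first
integral~$J$. The other members need not conserve~$J$.

A \emph{Liouville torus} is a compact connected component of a level set
of $(H,J)$ on which $\dd H$ and $\dd J$ are independent. Near such a
torus there are analytic action-angle variables for $H$. We say that the
torus has \emph{twist} if it is isoenergetically nondegenerate: the
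ratio of the two frequencies has nonzero derivative there, along the
one-parameter family of Liouville tori of the same energy.

\begin{arnold}[Arnold]
Let $T$ be a Liouville torus with twist, and let $N$ be a neighborhood
of~$T$. There is a neighborhood $N'$ of $T$ such that, for all $\lambda$
sufficiently near $\lambda_e$, every solution of $H_\lambda$ that meets
$N'$ stays in $N$ for all positive and negative times.
\end{arnold}

This is the perpetual stability of the action variables in two degrees
of freedom; see \cite{Arnold63}, \cite[Appendix~8]{ArnoldBook}
or~\cite[Section~6.3]{AKN}. It holds because each nearby energy level
contains KAM tori on both sides of the solution. The next proposition
turns it into a statement about a point $w_e\in W$ with
$H(w_e)=J(w_e)=0$.

\begin{proposition}\label{prop:confine}
Let $B$ be a compact neighborhood of $w_e$ such that
\begin{enumerate}
\item $J>0$ on $\partial B\cap\{H=0\}$; and
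\item there are arbitrarily small $\epsilon>0$ for which
$T_\epsilon=B\cap\{H=0,\ J=\epsilon\}$ is a Liouville torus with twist.
\end{enumerate}
If $(\lambda,w(0))$ is sufficiently near $(\lambda_e,w_e)$, then the
solution $w(t)$ of $H_\lambda$ stays in $B$ for all $t\in\RR$.
\end{proposition}

\begin{proof}
Fix $\epsilon$ as in~(b), so small that $J>\epsilon$ on the compact set
$\partial B\cap\{H=0\}$. Suppose that $\lambda_j\to\lambda_e$, and that
$w_j$ is a solution of $H_{\lambda_j}$ that leaves $B$, with
$w_j(0)\to w_e$. Let $\gamma_j\subset B$ be an arc of $w_j$ joining
$w_j(0)$ to $\partial B$. Since $H_{\lambda_j}$ is constant on
$\gamma_j$ and tends to $H$ uniformly on $B$, we have
$\max_{\gamma_j}|H|\to0$. So, by compactness, for large $j$ we have
$J>\epsilon$ at the end of $\gamma_j$ on $\partial B$, while
$J(w_j(0))<\epsilon/2$. Hence $J=\epsilon$ at some $z_j\in\gamma_j$, and
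all limit points of the sequence $z_j$ lie in $T_\epsilon$. Arnold's
theorem, with $T=T_\epsilon$ and $N=\{J>\epsilon/2\}$, now gives
$J(w_j(0))>\epsilon/2$ for large~$j$, a contradiction.
\end{proof}

\begin{remark}
The torus is chosen before $\lambda$ is varied. The conclusion is
therefore uniform in $\lambda$, and there is no need to follow the
equilibria of the perturbed systems or to consider their resonances.
\end{remark}

\section{Application to the Kirchhoff model}
\label{sec:kirchhoff}

In this section we apply Proposition~\ref{prop:confine} to the
underwater vehicle, keeping the notation of~\cite{PRW} for the model. A
configuration is an element $(A,b)\in\SE(3)$. The angular and linear
velocities in the body frame are given by $\widehat\Omega=A^{-1}\dot A$
and $v=A^{-1}\dot b$, where $\widehat\Omega x=\Omega\times x$. The
Lagrangian is
\begin{equation}\label{eq:L}
L=\tfrac12\Omega^tI\Omega-ml\,\ee_3\cdot(\Omega\times v)
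 +\tfrac12v^tMv+mgl\,\ee_3\cdot A\ee_3 .
\end{equation}
The matrices $I=\operatorname{diag}(I_1,I_1,I_3)$ and
$M=\operatorname{diag}(M_1,M_1,M_3)$ are positive definite,
$I_1M_1>m^2l^2$, and $l$ may have either sign or be zero. We put
\[
\bar I=I_1-\frac{m^2l^2}{M_1}>0,\qquad c=\frac1{M_3}-\frac1{M_1}.
\]
The falling, spinning relative equilibrium with linear momentum $P_e$
and spin momentum $S_e$ is
\[
x_e:\quad A=\operatorname{id},\quad b=0,\quad
\Omega=\frac{S_e}{I_3}\ee_3,\quad v=\frac{P_e}{M_3}\ee_3 .
\]

Translations, and rotations of the body about its own axis, form a
symmetry group $\kK=\RR^3\times\SO(2)$. We call $x_e$ \emph{stable} if
its image in $T\SE(3)/\kK$ is Lyapunov stable, with no restriction on
the momentum of the perturbed motion. This is the $\kK$-stability
of~\cite{PRW}. It implies stability modulo the full symmetry group
$\kG\supset\kK$, which also contains the rotations of space about the
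vertical.

\subsection{Reduction by $\RR^3\times\SO(2)$}

Let $n=A\ee_3$ be the axis of the body. We use spherical coordinates
\[
n=(\sin\vartheta\cos\phi,\ \sin\vartheta\sin\phi,\ \cos\vartheta),
\qquad u=1-\cos\vartheta,
\]
so that $\sin^2\vartheta=u(2-u)$. From $\dot n=A(\Omega\times\ee_3)$ we
get $\Omega_1^2+\Omega_2^2=|\dot n|^2$ and
$-\ee_3\cdot(\Omega\times v)=\dot b\cdot\dot n$. Since $n\cdot\dot n=0$,
completing the square with $y=b+(ml/M_1)n$ turns~\eqref{eq:L} into
\begin{equation}\label{eq:L2}
L=\tfrac12\bar I|\dot n|^2+\tfrac12I_3\Omega_3^2+\tfrac12M_1|\dot y|^2
 +\tfrac12(M_3-M_1)(n\cdot\dot y)^2+mgl\,n_3 .
\end{equation}
The conserved momenta belonging to $\kK$ are
\[
\nu=M_1\dot y+(M_3-M_1)(n\cdot\dot y)n,\qquad S=I_3\Omega_3 .
\]
The vector $n$ determines the configuration modulo $\kK$, and at a given
configuration $(\dot n,\nu,S)$ are linear coordinates for the velocity.
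Thus $(n,\dot n,\nu,S)$ identifies $T\SE(3)/\kK$ with
$T\mathbb S^2\times\RR^3\times\RR$. Where $S\ne0$, we rescale time and
write
\[
\tau=\frac{St}{\bar I},\qquad \xi=\frac{\dd n}{\dd\tau},\qquad
w=(n,\xi)\in W=T\mathbb S^2,\qquad \lambda=(\nu,S).
\]

\begin{proposition}\label{prop:reduce}
In the time $\tau$, the motion of $w$ is Hamiltonian, with
\begin{equation}\label{eq:Hlambda}
H_\lambda=\frac12|\xi|^2+\frac{\bar I}{S^2}
 \Bigl(\frac c2\bigl((\nu\cdot n)^2-\nu_3^2\bigr)+mgl\,u\Bigr),
\end{equation}
for an analytic symplectic form on $W$ that does not depend
on~$\lambda$. Away from the poles, $\vartheta$ and $\phi$ are canonical
coordinates with conjugate momenta
\[
p_\vartheta=\frac{\dd\vartheta}{\dd\tau},\qquad
p_\phi=u(2-u)\frac{\dd\phi}{\dd\tau}-u .
\]
\end{proposition}

\begin{proof}
Write
$A=\exp(\phi\widehat\ee_3)\exp(\vartheta\widehat\ee_2)
\exp\bigl((\psi-\phi)\widehat\ee_3\bigr)$, so that
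$\Omega_3=\dot\psi-u\dot\phi$. In~\eqref{eq:L2} the coordinates $y,\psi$
are cyclic with momenta $\nu,S$, and the momenta of $\vartheta,\phi$ are
$Sp_\vartheta,Sp_\phi$. The energy is
\[
\frac{\bar I}2|\dot n|^2+\frac{S^2}{2I_3}+\frac{|\nu|^2}{2M_1}
 +\frac c2(\nu\cdot n)^2-mgl\,n_3,
\]
which is $(S^2/\bar I)H_\lambda$ plus a function of $\lambda$. Dividing
the momenta by $S$ and passing to the time $\tau$ therefore gives
Hamilton's equations for $H_\lambda$. Finally,
$\dd\vartheta\wedge\dd p_\vartheta+\dd\phi\wedge\dd p_\phi$ is the
canonical form of $T\mathbb S^2\cong T^*\mathbb S^2$ plus the area form
$\dd u\wedge\dd\phi$ of the sphere. So it extends over the poles as an
analytic symplectic form, and the equations hold there by continuity.
\end{proof}

If $S_e\neq0$, then $x_e$ corresponds to $w_e=(\ee_3,0)$ and
$\lambda_e=(P_e\ee_3,S_e)$, and $H=H_{\lambda_e}$ is
\begin{equation}\label{eq:H}
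H=\frac12|\xi|^2-\kappa u+\frac{\bar IcP_e^2}{2S_e^2}\,u^2,
\qquad \kappa=\frac{\bar I}{S_e^2}\,(cP_e^2-mgl).
\end{equation}
This does not depend on $\phi$, so it has the analytic first integral
\[
J=-p_\phi=u-\ee_3\cdot(n\times\xi).
\]
Both $H$ and $J$ vanish at $w_e$.

\subsection{KAM stability}

We can now prove the theorem of Patrick, Roberts and Wulff.

\begin{theorem}\label{th:main}
Suppose that
\begin{equation}\label{eq:gap}
P_e^2\Bigl(\frac1{M_3}-\frac1{M_1}\Bigr)>mgl>
P_e^2\Bigl(\frac1{M_3}-\frac1{M_1}\Bigr)
 -\frac{M_1S_e^2}{4(I_1M_1-m^2l^2)} .
\end{equation}
Then the relative equilibrium $x_e$ is stable.
\end{theorem}

\begin{proof}
Condition~\eqref{eq:gap} says that $S_e\ne0$ and $0<\kappa<\frac14$.
Since $\lambda$ is conserved, it is enough to verify the hypotheses of
Proposition~\ref{prop:confine} for arbitrarily small~$B$. That
proposition covers both directions of time, so the sign of $S_e$ plays
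no role.

Write the potential in~\eqref{eq:H} as $-\kappa u(1+au)$, where
$a\in\RR$. On the level $J=\epsilon$, and for $0<u<2$,
Proposition~\ref{prop:reduce} gives
\begin{equation}\label{eq:radial}
H=\frac12p_\vartheta^2+\frac{Q_\epsilon(u)}{2u(2-u)},\qquad
\frac{\dd\phi}{\dd\tau}=\frac{u-\epsilon}{u(2-u)},
\end{equation}
where
\begin{align*}
Q_\epsilon(u)&=(u-\epsilon)^2-2\kappa u^2(2-u)(1+au)
 =u^2D(u)-2\epsilon u+\epsilon^2,\\
D(u)&=1-2\kappa(2-u)(1+au).
\end{align*}
Since $D_0=D(0)=1-4\kappa$ is positive, we have $\operatorname{Re}D>0$
on the complex disc $|u|\le r$ for every sufficiently small $r\in(0,1)$.
Fix such an $r$ and let
\[
B=\{w\in W: u\le r,\ H\le r\}.
\]
These sets are compact neighborhoods of $w_e$, and they shrink to $w_e$
as $r\to0$. The rest of the proof has three steps.

\medskip\noindent\textit{1. Invariant tori.}
On $\partial B\cap\{H=0\}$ we have $u=r$. Since $Q_\epsilon(r)>0$ for
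all $\epsilon\le0$, equation~\eqref{eq:radial} forces $J>0$ there. This
is hypothesis~(a).

Now let $\epsilon>0$ be small. By Rouch\'e's theorem $Q_\epsilon$, like
$u^2D$, has exactly two zeros in the disc $|u|\le r$. As
$Q_\epsilon(0)>0$, $Q_\epsilon(\epsilon)<0$ and $Q_\epsilon(r)>0$, they
are real and simple, with $0<u_-<u_+<r$. The set $T_\epsilon$ has no
point with $u=0$, because $J=0$ at such points. So
by~\eqref{eq:radial} it is the product of the $\phi$-circle with a
regular closed level curve in the $(\vartheta,p_\vartheta)$-plane, on
which $u$ oscillates between $u_-$ and $u_+$ according to
$(\dd u/\dd\tau)^2=-Q_\epsilon(u)$. Hence $T_\epsilon$ is a Liouville
torus. During one oscillation $\phi$ advances by
\[
\Theta(\epsilon)=2\int_{u_-}^{u_+}
 \frac{(u-\epsilon)\,\dd u}{u(2-u)\sqrt{-Q_\epsilon(u)}} .
\]
The frequency ratio is $\Theta(\epsilon)/2\pi$, so $T_\epsilon$ has
twist if $\Theta'(\epsilon)\ne0$.

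\medskip\noindent\textit{2. A fixed contour.}
On the disc cut along $[u_-,u_+]$, take the branch of
$\sqrt{Q_\epsilon}$ that is positive at $u=r$. It equals
$i\sqrt{-Q_\epsilon}$ on the upper side of the cut,
$-i\sqrt{-Q_\epsilon}$ on the lower side, and $-\epsilon$ at $u=0$.
Therefore
\begin{equation}\label{eq:contour}
\Theta(\epsilon)+\pi=\frac1i\oint_{|u|=r}
 \frac{(u-\epsilon)\,\dd u}{u(2-u)\sqrt{Q_\epsilon(u)}},
\end{equation}
where $\Theta$ comes from the cut, and $\pi$ from the pole at $u=0$,
whose residue is~$\frac12$. On the circle,
$\sqrt{Q_\epsilon}=u\,(D-2\epsilon/u+\epsilon^2/u^2)^{1/2}$ with the
principal square root. Thus~\eqref{eq:contour} extends $\Theta$
holomorphically to a neighborhood of $\epsilon=0$, and we may
differentiate under the integral sign. The factor $u(2-u)$ then cancels,
because
\[
\frac{\partial}{\partial\epsilon}\,\frac{u-\epsilon}{Q_\epsilon^{1/2}}
=\frac{(u-\epsilon)^2-Q_\epsilon}{Q_\epsilon^{3/2}}
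=\frac{2\kappa u^2(2-u)(1+au)}{Q_\epsilon^{3/2}},
\]
and we obtain
\[
\Theta'(\epsilon)=\frac{2\kappa}i\oint
 \frac{u(1+au)}{Q_\epsilon^{3/2}}\,\dd u,\qquad
\Theta''(\epsilon)=\frac{6\kappa}i\oint
 \frac{u(u-\epsilon)(1+au)}{Q_\epsilon^{5/2}}\,\dd u .
\]
At $\epsilon=0$ we have $Q_0^{1/2}=uD^{1/2}$, so
\begin{equation}\label{eq:res}
\Theta'(0)=4\pi\kappa\operatorname*{Res}_{u=0}\frac{1+au}{u^2D^{3/2}},
\qquad
\Theta''(0)=12\pi\kappa\operatorname*{Res}_{u=0}\frac{1+au}{u^3D^{5/2}}.
\end{equation}

\medskip\noindent\textit{3. Twist condition.}
Multiplying out,
\[
D=D_0(1+\beta u+kau^2),\qquad k=\frac{2\kappa}{D_0}>0,\qquad
\beta=k(1-2a).
\]
With $(1+x)^{-3/2}=1-\frac32x+\cdots$ and
$(1+x)^{-5/2}=1-\frac52x+\frac{35}8x^2-\cdots$, the
formulas~\eqref{eq:res} become
\begin{equation}\label{eq:twist}
\Theta'(0)=\frac{2\pi\kappa}{D_0^{3/2}}\,(2a-3\beta),\qquad
\Theta''(0)=\frac{15\pi\kappa}{2D_0^{5/2}}\,(7\beta^2-4a\beta-4ak).
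\end{equation}
Suppose that $\Theta'(0)=0$, that is, $2a=3\beta$. Then
$\beta=k(1-3\beta)$, so $\beta=k/(1+3k)$ lies strictly between $0$ and
$k$, and
\[
7\beta^2-4a\beta-4ak=\beta(\beta-6k)<0 .
\]
Thus $\Theta'(0)$ and $\Theta''(0)$ are never both zero. It follows that
$\Theta'(\epsilon)\ne0$ for all small $\epsilon>0$, which is
hypothesis~(b).
\end{proof}

\begin{remark}
Although the proof does not use it, the normal form of~\cite{PRW} gives
a check on~\eqref{eq:twist}. In units with $\bar I=S_e=1$, the
parameters $f_1,f_2,\mu$ of~\cite[Section~4.4]{PRW} satisfy
$f_1+f_2=1$, $f_1f_2=\kappa$ and $\mu=\kappa(1+2a)$. The first twist
coefficient found there is then
\[
D_4=128D_0\bigl(\kappa(1+8\kappa)-(1+2\kappa)\mu\bigr)
   =-128\,\kappa D_0^2\,(2a-3\beta),
\]
a nonzero multiple of $\Theta'(0)$. Where it vanishes,
\[
\beta(\beta-6k)=-\frac{\beta^2}{D_0}(5+16\kappa)
 =-\frac{\beta^2}{D_0}(f_1+5f_2)(5f_1+f_2).
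\]
The last two factors are the ones that appear in~\cite{PRW} when $\mu$
is eliminated between $D_4$ and the second twist coefficient~$D_6$. They
are positive in the gap, which explains why no counterpart of the third
coefficient $D_8$ is needed.
\end{remark}

\end{document}
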